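# A short proof that vanishing codegree Turán density implies vanishing uniform Turán density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Liu, Wang and Yang proved that every 3-graph with codegree Turán density zero has uniform Turán density zero. We give a one-page proof. The construction consists of the cyclic triangles of a random tournament that satisfy one arithmetic condition. The proof also shows that a $k$-vertex 3-graph with positive uniform Turán density has codegree Turán density at least $1/(12k)$. The original argument gives $1/(96k^2)$.

## 1. Introduction

For a 3-graph $H$ and distinct vertices $u,v$, write $N_H(uv)=\{w: uvw\in E(H)\}$. The *minimum codegree* $\delta_{\rm co}(H)$ is the minimum of $|N_H(uv)|$ over all pairs. Let $\mathrm{ex}_{\rm co}(n,F)$ be the largest minimum codegree of an $F$-free 3-graph on $n$ vertices. The *codegree Turán density* is
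$$\pi_{\rm co}(F)=\lim_{n\to\infty}\frac{\mathrm{ex}_{\rm co}(n,F)}{n}.$$
Mubayi and Zhao [7] showed that this limit exists.

An $n$-vertex 3-graph is *uniformly $(d,\eta)$-dense* if every vertex set $U$ spans at least $d\binom{|U|}{3}-\eta n^3$ edges. The *uniform Turán density* $\pi_{\rm u}(F)$ is the supremum of those $d\in[0,1]$ such that, for every $\eta>0$, there are arbitrarily large $F$-free uniformly $(d,\eta)$-dense 3-graphs.

**Theorem 1.** *Let $F$ be a 3-graph. If $\pi_{\rm co}(F)=0$, then $\pi_{\rm u}(F)=0$. More precisely, if $F$ has $k$ vertices and $\pi_{\rm u}(F)>0$, then*
$$\pi_{\rm co}(F)\ge \frac1{12k}.$$

### Previous work

The first assertion is the main theorem of Ding, Liu, Wang and Yang [3]; see also their paper with Lamaison [2]. Their proof starts from the Reiher–Rödl–Schacht characterization of $\pi_{\rm u}(F)=0$ [8] and proceeds as follows.

1. It reformulates the characterization using monotone paths in link graphs, and then derives a version for two-part 3-graphs.
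2. It passes to a connected piece of $F$ by means of an auxiliary graph.
3. It builds a two-part host whose links are independent random geometric graphs on a circle, and proves a clustering property.
4. It glues three such hosts cyclically, with a further lemma to control the gluing.

This yields the bound $1/(96k^2)$.

Ai, Ding, Liu and Yang [1] extended the structural form of the theorem to minimum 2-degree in higher uniformities. They use the same random geometric graphs, but replace the clustering argument by cutting the circle at a large gap [1, §3.1]. Inserting this into [3] gives the simplest earlier proof that I know. That proof still uses the random geometric graphs, the translation to link graphs, two separate codegree estimates and the gluing argument.

King, Piga, Sales and Schülke [5] and Yang, Fang and Chen [9] proved that $\pi_{\rm co}(F)=0$ also forces $F$ to be *layered*. Together with [2], this characterizes the 3-graphs with $\pi_{\rm co}(F)=0$. Lin and Zhou [6] characterized vanishing $\ell$-degree Turán density in every uniformity. Their construction is more elaborate and colours vertices and pairs by labelled trees.

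### What is new

The proof below and the bound $1/(12k)$ are new. We define the host by a single rule, (1) below, whose only random ingredient is a tournament. The rule places the whole neighbourhood of **every** pair in one explicit short arc that avoids the pair. Both the codegree bound and $F$-freeness follow directly from this property. No link graphs, random geometric graphs, reductions of $F$ or gluing lemma are needed.

Several ideas are borrowed. The use of circles, the cyclic arrangement of three parts, and the strategy of satisfying the criterion of [8] only locally come from [3]. Cutting a circle at an empty stretch comes from [1]. The 3-graph of cyclic triangles in a random tournament is due to Erdős and Hajnal [4].

### The quoted result

Apart from the Chernoff–Hoeffding bound, the proof uses one direction of the characterization in [8], on which [3] also relies. It says nothing about codegrees.

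**Theorem 2** (Reiher, Rödl and Schacht [8]). *Suppose that $V(F)$ can be linearly ordered, and the pairs covered by edges of $F$ can be coloured, so that in every edge $a<b<c$ the pair $ab$ is red, $ac$ is blue and $bc$ is green. Then $\pi_{\rm u}(F)=0$.*

## 2. Proof of Theorem 1

Let $F$ have $k$ vertices and $\pi_{\rm u}(F)>0$. In particular, $F$ has an edge. Fix $0<\varepsilon<1/4$ and let $m$ be large. We construct an $F$-free 3-graph $H$ on $3km$ vertices with $\delta_{\rm co}(H)\ge(\frac14-\varepsilon)(m-1)$. Letting $m\to\infty$ and then $\varepsilon\to0$ proves the theorem.

### The construction

Split $\mathbb Z_{km}$ into the $k$ *blocks*
$$\{0,\dots,m-1\},\quad \{m,\dots,2m-1\},\quad\dots,\quad\{(k-1)m,\dots,km-1\},$$
and let $B(t)$ be the block containing $t$. The vertex set of $H$ consists of three disjoint copies $C_0,C_1,C_2$ of $\mathbb Z_{km}$, called *circles* and indexed modulo 3. In arithmetic expressions, a vertex stands for its residue in $\mathbb Z_{km}$. An *arc* is a set of cyclically consecutive points of one circle.

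Orient every pair of vertices by an independent fair coin toss. The edges of $H$ are the directed triangles $x\to y\to z\to x$ such that, for some $i$,
$$x,y\in C_i,\qquad z\in C_{i+1},\qquad y-x\text{ and }z\text{ lie in the same block.}\tag{1}$$

### Every neighbourhood lies in a short arc

In such a triangle, the arrows $x\to y$, $y\to z$ and $z\to x$ change the index of the circle by $0$, $+1$ and $-1$ respectively. These values are distinct modulo 3, so a given arrow $u\to v$ can play exactly one of the three roles. Let $u\in C_i$. Solving (1) for the third vertex, which must differ from $u$ and $v$, gives the following set $I(u,v)$.

| Position of $v$ | Role of $(u,v)$ | $I(u,v)$ |
|---|---|---|
| $C_i$ | $(x,y)$ | $B(v-u)$, in $C_{i+1}$ |
| $C_{i+1}$ | $(y,z)$ | $u-(B(v)\setminus\{0\})$, in $C_i$ |
| $C_{i-1}$ | $(z,x)$ | $v+(B(u)\setminus\{0\})$, in $C_{i-1}$ |

The table defines $I(u,v)$ for every ordered pair of distinct vertices, independently of the coin tosses. Since $0$ is an endpoint of its block, *$I(u,v)$ is always an arc of $m-1$ or $m$ points containing neither $u$ nor $v$.* Moreover,
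$$N_H(uv)=\{w\in I(u,v): v\to w\to u\}\qquad\text{whenever }u\to v.\tag{2}$$

### The codegrees are large

Fix an ordered pair $(u,v)$. The events $v\to w\to u$, for $w\in I(u,v)$, involve disjoint pairs of coins. They are therefore independent, and each has probability $1/4$. By the Chernoff–Hoeffding bound, the probability that fewer than $(\frac14-\varepsilon)(m-1)$ of them occur is at most $e^{-2\varepsilon^2(m-1)}$.

There are fewer than $(3km)^2$ ordered pairs. For large $m$, a union bound and (2) therefore give an orientation with
$$\delta_{\rm co}(H)\ge\left(\tfrac14-\varepsilon\right)(m-1).$$

### $H$ is $F$-free

Suppose that $F\subseteq H$. Since $F$ has an edge and every edge meets two circles, each circle contains fewer than $k$ vertices of $F$. Hence each circle has a block containing no vertex of $F$. Delete one such block from each circle. This leaves three paths $P_0,P_1,P_2$ of consecutive points, which together contain $V(F)$. Order the remaining vertices by going along $P_0$, then along $P_1$, then along $P_2$.

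An arc of at most $m$ points is too short to reach across a deleted block. Its remaining points therefore form an interval, possibly empty, in this order.

Now take a pair $u\to v$ covered by an edge of $F$. By (2), $N_F(uv)$ lies in what remains of $I(u,v)$, which is an interval containing neither $u$ nor $v$. So $N_F(uv)$ lies entirely after both $u$ and $v$, entirely between them, or entirely before both. Colour $uv$ red, blue or green, respectively.

In every edge $a<b<c$ of $F$, the pair $ab$ is now red, $ac$ is blue and $bc$ is green. Theorem 2 gives $\pi_{\rm u}(F)=0$, a contradiction. ∎
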